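\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Zb}{\mathbb{Z}_{-\beta}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\Ab}{\mathcal{A}_\beta}

\title{On the distances between ($-\beta$)-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $\beta\ge(1+\sqrt5)/2$, we give an explicit recursion for the anti-morphism that generates the $(-\beta)$-integers. There are finitely many distances between consecutive $(-\beta)$-integers if and only if the orbit of $-\beta/(\beta+1)$ is finite. If this orbit has $N\ge3$ elements, then $3N-3$ letters suffice, which is optimal for every $N\ge6$. The largest distance is $O(N)$ and can exceed $N^{0.81}$. We also characterise uniform discreteness.
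\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the distances between consecutive integers of a numeration system with negative base. Let $\beta>1$, $\ell=\frac{-\beta}{\beta+1}$, $r=\frac1{\beta+1}$, and let $\langle x\rangle$ be the representative of $x$ modulo~$1$ in $[\ell,r)$. The \emph{$(-\beta)$-transformation} of Ito and Sadahiro~\cite{IS} and the set of \emph{$(-\beta)$-integers} are
\[
T:\,[\ell,r)\to[\ell,r),\quad x\mapsto\langle-\beta x\rangle,\qquad \Zb=\bigcup_{n\ge0}(-\beta)^n\,T^{-n}(0).
\]
As $\Zb=\{0\}$ for $\beta<\gamma=\frac{1+\sqrt5}2$, we assume that $\beta\ge\gamma$. Let $\Delta_{-\beta}$ be the set of distances between consecutive elements of $\Zb$, and put
\[
t_n=T^n(\ell),\qquad V_\beta=\{t_n\mid n\ge0\}.
\]
If $V_\beta$ is finite, then $\beta$ is an \emph{Yrrap number}.

In a positive base, the distances are the points of the orbit of~$1$. In particular, they are at most~$1$, and the generating substitution can be read off from this orbit~\cite{Fabre}. In a negative base, Ambro\v z, Dombek, Mas\'akov\'a and Pelantov\'a~\cite{ADMP} expressed the distances through extremal admissible words. They showed that the distances are generated by an anti-morphism on a countable alphabet, which they computed under restrictions on the~$t_n$. Dombek~\cite[Proposition~12]{Dombek} noted that an extremal word continues, after an unspecified position, with a shorter extremal word.

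Steiner~\cite[Theorem~3]{S1} proved that $\Zb$ is given by a fixed point of an anti-morphism on a finite alphabet for every Yrrap number $\beta\ge\gamma$. His letters are return words, and he raised the problem of bounding a priori the number of distances and their size. He also asked how large distances depend on $\#V_\beta$ and on their position. In~\cite{S2}, he extended the construction to all bases and showed that $\Zb$ need not be uniformly discrete or relatively dense. The lower bound obtained there for distances near $x$ has order $\log\log|x|$. The characterisation of uniform discreteness was left open.

We describe the anti-morphism and the distances for all $\beta\ge\gamma$ by one recursion in the~$t_n$ (Theorem~\ref{t:structure}), and we use it to study these problems. The main result (Theorem~\ref{t:number}) states that $\Delta_{-\beta}$ is finite only for Yrrap numbers, and that the anti-morphism needs at most $3N-3$ letters when $N=\#V_\beta\ge3$. The resulting inequality
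\[
\#\Delta_{-\beta}\le 3N-3
\]
is best possible for every $N\ge6$. We also have $\max\Delta_{-\beta}<96N$ (Corollary~\ref{c:max}), and the distances near $x$ are $O(\log|x|)$ (Theorem~\ref{t:size}). These bounds cannot be replaced by $O(N^{0.81})$ and $O((\log|x|)^{0.81})$ (Theorem~\ref{t:large}); we do not determine the exact exponent. Finally, Theorem~\ref{t:small} characterises the bases for which $\Zb$ is uniformly discrete.

\section{$(-\beta)$-integers}
For an integer $i$, let $i^\od$ and $i^\ev$ be the odd and the even element of $\{i,i+1\}$. Set
\[
d_i=t_i-\ell\quad\mbox{for odd }i\ge1,\qquad d_i=r-t_i\quad\mbox{for even }i\ge2.
\]
Our alphabet is $\Ab=\{0\}\cup\{k\ge1\mid t_{k-1}\ne0\}$. We write $\varepsilon$ for the empty word and $\widetilde v$ for the reversal of~$v$.

We define numbers $p_k$ and words $w_k$ recursively, starting from $p_{-1}=r$, $w_{-1}=\varepsilon$, with the abbreviations
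\[
\Delta_k=p_{k-1}+p_k,\qquad L(v_1\cdots v_n)=\Delta_{v_1}+\cdots+\Delta_{v_n}.
\]
Call an index $i$ \emph{active at $k$} if
\[
1\le i\le k\quad\mbox{and}\quad\beta^{k-i}d_i<p_{k-i^\od}.
\]
If no index is active at~$k$, then $k$ is \emph{free}; in particular, $-1$ and $0$ are free. For free $k\ge0$, let
\[
p_k=|t_k|,\qquad w_k=0^{\lfloor\beta p_k\rfloor},\qquad i(k)=k+1.
\]
If $k$ is not free, let $i=i(k)$ be the least index active at~$k$, and set
\begin{equation}\label{e:rec}
\begin{gathered}
s_k=\beta^{k-i}d_i,\qquad p_k=s_k+p_{k-i^\ev},\\
w_k=\mbox{the longest suffix $v$ of }\ \widetilde w_{k-i^\od}\,(k-i+1)\,w_{k-i^\ev}\ \mbox{ with }L(v)\le\beta p_k.
\end{gathered}
\end{equation}
Define the anti-morphism $\varphi:\Ab^*\to\Ab^*$, i.e., $\varphi(uv)=\varphi(v)\varphi(u)$, by
\[
\varphi(k)=\begin{cases}\widetilde w_k\,(k+1)\,w_{k-1}&\mbox{if $k$ is even},\\ \widetilde w_{k-1}\,(k+1)\,w_k&\mbox{if $k$ is odd},\end{cases}
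\]
where the letter $k+1$ is omitted if it is not in~$\Ab$. The numbering of the distances and this general shape of $\varphi$ come from \cite{ADMP,Dombek}. The content of the next theorem is that $p_k$ and $w_k$ are given by the above recursion in every base.

\begin{theorem}\label{t:structure}
For any $\beta\ge\gamma$, we have
\[
\Zb=\{L(u_1\cdots u_k)\mid k\ge0\}\cup\{-L(u_{-k}\cdots u_{-1})\mid k\ge1\},
\]
where $u_1u_2\cdots$ has the prefixes $\varphi^{2n}(0)$ and $\cdots u_{-2}u_{-1}$ has the suffixes $\varphi^{2n+1}(0)$, $n\ge0$. Moreover, $\Delta_{-\beta}=\{\Delta_k\mid k\in\Ab\}$.
\end{theorem}

The \emph{expansion} of $x\in[\ell,r)$ is the sequence of digits $-\beta T^{n-1}(x)-T^n(x)$, $n\ge1$. The points with given first $n$ digits form an interval on which $T^n$ is affine. We denote the expansion of $\ell$ by $a=a_1a_2\cdots$, so $a_1=\lfloor\beta\rfloor$. Note that $T(x)=-\beta x$ for $x\in[0,r)$. Put
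\[
x_{-1}=0,\qquad x_k=\min T^{-k}(0)\quad(k\ge0).
\]
This sequence is non-increasing. The following lemma refines \cite[Proposition~12]{Dombek} by locating the first digit in which $x_k$ and $\ell$ differ.

\begin{lemma}\label{l:min}
We have $p_k=\beta^k(x_k-\ell)$ for all $k\ge-1$. An integer $k\ge0$ is free if and only if $x_k$ and $\ell$ have the same first $k$ digits. Otherwise, their digits first differ at position $i=i(k)$, and for $x\in[\ell,x_k]$ we have
\begin{equation}\label{e:affine}
T^n(x)=t_n+(-\beta)^n(x-\ell)\quad(0\le n<i),\qquad T^i(x)=\langle t_i+(-\beta)^i(x-\ell)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on~$k$, the case $k=-1$ being clear. By the induction hypothesis, an index $i\le k$ is active at $k$ if and only if
\begin{equation}\label{e:active}
t_i<x_{k-i}\quad(i\mbox{ odd}),\qquad t_i>-x_{k-i-1}/\beta\quad(i\mbox{ even}).
\end{equation}
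The set $T^{-n}(0)$ is contained in $[x_n,-x_{n-1}/\beta]$, and it contains the right endpoint unless $x_{n-1}=\ell$. If $t_k=0$, then $t_i\in T^{-(k-i)}(0)$ for all $i\le k$. Thus $k$ is free, $p_k=0$ and $x_k=\ell$.

Let now $t_k\ne0$, so that $x_n>\ell$ for all $n\le k$. Let $i$ be the first position where the digits of $x_k$ and $\ell$ differ. Then \eqref{e:affine} holds. For $1\le n<i$ with $n\le k$, the point $T^n(x_k)\in T^{-(k-n)}(0)$ is smaller than $t_n$ if $n$ is odd, and larger if $n$ is even. Hence $n$ is not active. If $i>k$, then $k$ is free, and $T^k(x_k)=0$ gives $\beta^k(x_k-\ell)=|t_k|$.

Suppose that $i\le k$. As $x$ goes from $\ell$ to~$x_k$, the point $t_i+(-\beta)^i(x-\ell)$ leaves $[\ell,r)$, and it meets $T^{-(k-i)}(0)+\mathbb Z$ only for $x=x_k$. For odd~$i$, it therefore starts below $x_{k-i}$ and stops at $-x_{k-i-1}/\beta-1$. For even~$i$, it starts above $-x_{k-i-1}/\beta$ and stops at $1+x_{k-i}$. In both cases, $i$ is active and $\beta^i(x_k-\ell)=d_i+\beta^{i-k}p_{k-i^\ev}$.
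\end{proof}

Since $x_k$ is non-increasing, the lemma shows that $i(k)$ is non-decreasing. From \eqref{e:active}, we also get for every $i$ active at $k$ that
\begin{equation}\label{e:odd}
t_{i^\od}<x_{k-i^\od},\qquad\mbox{and}\qquad t_i>0,\ \ t_{i+1}=-\beta t_i\quad\mbox{if $i$ is even}.
\end{equation}

Following~\cite{S2}, let $\iota(x)=T^n((-\beta)^{-n}x)$ for $x\in\mathbb R$ and large~$n$. By \cite[Lemmas~1 and~2]{S2}, we have $\Zb=\iota^{-1}(0)$ and $\iota(-\beta x)=T(\iota(x))$. Since $-1/\beta\ge\ell$, we have $\iota(x)=\langle x\rangle$ on $(\ell,1]$, thus
\begin{equation}\label{e:iota}
\iota\big((-\beta)^kx\big)=T^k(\langle x\rangle)\qquad(\ell<x\le1,\ k\ge0).
\end{equation}
Two intervals $I$ and $I+\tau$ are \emph{equivalent}, written $I\cong I+\tau$, if
\[
(-\beta)^nx\in\Zb\iff(-\beta)^n(x+\tau)\in\Zb\qquad\mbox{for all }x\in I,\ n\ge0.
\]
This holds when $\iota(x)=\iota(x+\tau)$ on~$I$, and it is preserved under multiplication by~$-\beta$. Set
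\[
O'_k=(-\beta)^k\,[-x_{k-1}/\beta,\,r],\qquad O_k=(-\beta)^k\,[r,\,1+x_k],\qquad I_k=O'_k\cup O_k\qquad(k\ge0).
\]
These intervals have lengths $p_{k-1}$, $p_k$ and~$\Delta_k$. By \eqref{e:iota}, the endpoints of $I_k$ are consecutive $(-\beta)$-integers when $k\in\Ab$. In particular, this holds for $I_0=[0,1]$.

\begin{lemma}\label{l:copy}
Suppose that $k$ is not free, and let $i=i(k)$. Then $O_k$ is equivalent to a subinterval of~$I_{k-i}$. This subinterval consists of $O'_{k-i}$ for odd~$i$, and of $O_{k-i}$ for even~$i$, together with an adjacent piece of length~$s_k$. The endpoint $(-\beta)^k(1+x_k)$ corresponds to an endpoint of~$I_{k-i}$.
\end{lemma}

\begin{proof}
For $x\in[\ell,x_k]$, let $\xi=t_i+(-\beta)^i(x-\ell)$, increased by $1$ if $i$ is odd. By the proof of Lemma~\ref{l:min}, $(-\beta)^{k-i}\xi$ runs through the stated subinterval. The map $(-\beta)^k(1+x)\mapsto(-\beta)^{k-i}\xi$ is a translation, and $\iota$ equals $T^k(x)$ at both points by \eqref{e:affine} and~\eqref{e:iota}.
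\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Say that an interval is coded by $v_1\cdots v_n$ if it consists of consecutive intervals equivalent to $I_{v_1},\ldots,I_{v_n}$, read from left to right unless stated otherwise. With $E_k=(-\beta)^{k+1}[1+x_{k+1},1+x_k]$, we have
\[
-\beta I_k=(-\beta)^k[x_k,x_{k-1}]\ \cup\ I_{k+1}\ \cup\ E_k.
\]
The first piece is equivalent to $E_{k-1}$ by~\eqref{e:iota}; if $x_k=\ell$, note that $(-\beta)^k\ell\in\Zb$. Reading this piece away from $I_{k+1}$ corresponds to reading $E_{k-1}$ away from~$0$.

We claim that $E_k$, read away from~$0$, is coded by~$w_k$. By the above decomposition, the claims for $k-1$ and $k$ imply that $-\beta I_k$ is coded by~$\varphi(k)$. The claim is trivial for $k=-1$. For $k\in\Ab$, the interval $E_k$ is the part of $-\beta O_k$ between its first and its last $(-\beta)$-integer. The interval $-\beta O_k$ has length $\beta p_k$, and its outer endpoint lies in~$\Zb$.

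If $k$ is free, then $T^{k+1}(x)=\langle(-\beta)^{k+1}(x-x_k)\rangle$ on $[\ell,x_k]$. Thus $E_k$ consists of $\lfloor\beta p_k\rfloor$ intervals equivalent to~$I_0$. Otherwise, Lemma~\ref{l:copy} shows that $-\beta O_k$ is equivalent to an end piece of $-\beta I_{k-i}$, with $i=i(k)$. By induction, $-\beta I_{k-i}$, read towards that end, is coded by $\widetilde w_{k-i^\od}\,(k-i+1)\,w_{k-i^\ev}$. This proves the claim.

Consequently, $(-\beta)^n[0,1]$ is coded by $\varphi^n(0)$, and this word contains the letter $n$ if $n\in\Ab$. Since $\beta p_0\ge1$, the word $\varphi^2(0)$ starts with~$0$. Hence the two infinite words are well defined, and the theorem follows.
\end{proof}

\begin{example}
Let $a=31320\,1^\omega$, i.e., $\beta\approx3.695$. The recursion gives
\[
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
i(k)&\mbox{free}&1&\mbox{free}&3&3&4\\
p_k\approx&0.79&0.91&0.66&0.44&1.64&1.48\\
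w_k&00&01&00&\varepsilon&0200&0201
\end{array}
\]
Thus $\Delta_5\approx3.12$ and $\varphi(5)=0020\,6\,0201$. With the letters $6$ and $1$ identified, this is the rule $F\mapsto AACABACAB$ of \cite[Example~4]{S1}.
\end{example}

\section{The size of the distances}
The definition gives $p_k<\Delta_{k-i(k)}$ when $k$ is not free. As $i(k)$ can be much smaller than~$k$, this alone does not exclude exponential growth.

\begin{theorem}\label{t:size}
For any $\beta\ge\gamma$ and $k\ge1$, we have $\Delta_k\le32k$. In particular, consecutive $(-\beta)$-integers in $(-\beta)^k[0,1]$ have distance at most~$32k$.
\end{theorem}

The point is that the terms in \eqref{e:rec} can be bounded in terms of $i(k)$ alone. Let $g(n)=16n-13$, so that $g(m)+g(n)=g(m+n)-13$. Note that $p_j<1$ for free~$j$.

\begin{lemma}\label{l:size}
If $k$ is not free and $i=i(k)$, then $s_k<\max(p_{k-i},p_{k-i-1})\le g(i)$.
\end{lemma}

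\begin{proof}
The first inequality holds because $i$ is active. For the second one, assume that the lemma is true for all smaller~$k$. We first show that
\begin{equation}\label{e:cut}
\beta^j(y-\ell)\le g(n)+1\qquad\mbox{if }-1\le j<k,\ \ y\in[\ell,x_j),\ \ T^n(y)=\ell,\ \ n\ge1,
\end{equation}
by induction on~$j$. This is clear if $y=\ell$ or $j$ is free. Otherwise, let $h=i(j)$. Since $y$ is interior to $[\ell,x_j]$, \eqref{e:affine} gives $n\ge h$. If $\beta^j(y-\ell)\le s_j$, we conclude by $s_j<g(h)$. If not, then \eqref{e:affine} shows that $y'=T^{h^\ev}(y)$ satisfies
\[
\beta^{j-h^\ev}(y'-\ell)=\beta^j(y-\ell)-s_j\in(0,p_{j-h^\ev}),
\]
where $T^h(y)\in(0,r)$ if $h$ is odd. Hence $n>h^\ev$, and $\beta^j(y-\ell)\le g(h)+g(n-h^\ev)+1$. This proves~\eqref{e:cut}.

Put $\mu=\max(p_{k-i},p_{k-i-1})$ and $\eta=\beta^{-i}/(1-\beta^{-i^\ev})$. For $i\ge2$, we have $\eta\le1/(\gamma^i-1)<2/3$. If $i=1$, then $\frac{\beta^2}{\beta+1}-\lfloor\beta\rfloor=t_1<0$ by~\eqref{e:active}, thus $\beta\ge2$ and $\eta\le2/3$.

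Start at the subscript where $\mu$ is attained, and apply \eqref{e:rec} as long as the least active index is~$i$. A step from $n$ to $n-i^\ev$ contributes $s_n=\beta^{n-k}s_k$. We arrive at some $j$ which is free or satisfies $i(j)<i$. Summing a geometric series gives
\begin{equation}\label{e:mu}
\mu\le\eta s_k+p_j-\beta^{j-k}s_k,\qquad\mbox{hence}\qquad(1-\eta)\mu\le p_j-\beta^{j-k}s_k.
\end{equation}
If $j$ is free, then $\mu\le3\le g(i)$.

Otherwise, let $h=i(j)<i$. The point $c=\ell+\beta^{-k}s_k$ lies in $[\ell,x_k]$, and \eqref{e:affine} gives $T^i(c)=\ell$ and $T^h(c)=t_h+(-\beta)^h\beta^{-k}s_k$. For even~$h$, the latter number is positive by~\eqref{e:odd}. For both parities, $y=T^{h^\od}(c)$ therefore satisfies
\[
\beta^{j-h^\od}(y-\ell)=s_j-\beta^{j-k}s_k<p_{j-h^\od},\qquad T^{i-h^\od}(y)=\ell.
\]
Thus $s_j-\beta^{j-k}s_k\le g(i-h)+1$, by \eqref{e:cut} if $i>h^\od$ and trivially if $i=h^\od$. The induction hypothesis gives $p_j-s_j=p_{j-h^\ev}\le g(h)$. Now \eqref{e:mu} yields $(1-\eta)\mu\le g(i)-12$. Since $i\ge2$, we have $\eta\,g(i)\le(16i-13)/(\gamma^i-1)\le12$, hence $\mu\le g(i)$.
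\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Iterate \eqref{e:rec} from $k$ until a free subscript is reached. The least active indices that occur have sum at most~$k$, so $p_k\le16k+1$ for all $k\ge0$ by Lemma~\ref{l:size}. This gives $\Delta_k\le32k$. The letters of $w_k$, and hence those of $\varphi^k(0)$, are at most~$k$, which proves the second statement.
\end{proof}

\section{The number of distances}
Identify two letters $k,k'\in\Ab$ when $I_k\cong I_{k'}$. In this case, $\Delta_k=\Delta_{k'}$ and $-\beta I_k\cong-\beta I_{k'}$. Therefore, $\varphi$ induces an anti-morphism on the classes, for which Theorem~\ref{t:structure} remains true.

\begin{theorem}\label{t:number}
Let $\beta\ge\gamma$.
\begin{enumerate}
\item[(i)] The set $\Delta_{-\beta}$ is finite if and only if $\beta$ is an Yrrap number.
\item[(ii)] If $3\le N=\#V_\beta<\infty$, then every letter is identified with one of $0,1,\ldots,3N-4$. Thus $\Zb$ is given by a fixed point of an anti-morphism on at most $3N-3$ letters.
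\item[(iii)] For $N=4$ and for every $N\ge6$, there are infinitely many $\beta$ with $\#V_\beta=N$ and $\#\Delta_{-\beta}=3N-3$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:number}\,(i)]
For Yrrap numbers, $\Delta_{-\beta}$ is finite by \cite[Theorem~3]{S1}. Suppose that $\Delta_{-\beta}$ is finite and that the $t_k$ are pairwise distinct. Then $\Ab$ contains all $k\ge0$.

Assume first that $k-i(k)$ is bounded on an infinite set~$K$. Since $i(k)$ is non-decreasing, $k-i(k)$ is also bounded on $K+1$. By Lemma~\ref{l:min},
\[
(-1)^kp_k+t_k=\sum_{n=i(k)}^kc_n(-\beta)^{k-n},
\]
where $c_n$ is the difference of the $n$-th digits of $x_k$ and~$\ell$. This takes finitely many values on $K\cup(K+1)$. Hence $(-1)^k\Delta_{k+1}+t_k-t_{k+1}$ takes finitely many values on~$K$. As $t_k-t_{k+1}=(\beta+1)t_k+a_{k+1}$, so does~$t_k$, a contradiction.

Thus $k-i(k)\to\infty$. Since $s_k\le p_k$ is bounded, we get $d_{i(k)}\to0$. For large $k$ with $h=i(k)<i=i(k+1)$, consider $c=\ell+\beta^{-i}d_i\in[\ell,x_{k+1}]$. By \eqref{e:affine}, the point $T^h(c)$ lies in $T^{-(i-h)}(\ell)$ and has distance at most $d_h$ from $\{\ell,r\}$. Each $T^{-n}(\ell)$, $n\ge1$, is a finite subset of $(\ell,r)$, because $\ell$ is not periodic. Therefore, the sizes of the jumps of $i(k)$ tend to infinity. Since $i(k)\le k+1$, the function $i(k)$ is constant on arbitrarily long ranges. But $i(k-1)=i(k)=i<k$ implies
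\[
\Delta_k-\Delta_{k-i^\ev}=(\beta+1)\beta^{k-i-1}d_i,
\]
with $d_i>0$. We obtain arbitrarily many elements of the finite set $\Delta_{-\beta}-\Delta_{-\beta}$, a contradiction.
\end{proof}

For (ii), we need to know how long an index can stay active.

\begin{lemma}\label{l:markov}
Let $N=\#V_\beta<\infty$ and $0\notin V_\beta$. If $i$ is active at $k$ and $t_{i^\od}\ne\ell$, then $k\le i^\od+N-2$.
\end{lemma}

\begin{proof}
The set $[\ell,r)\setminus V_\beta$ consists of $N$ open intervals. The image of each of them is a union of such intervals and of points of~$V_\beta$. Draw an edge $J\to J'$ when $J'\subseteq T(J)$. By Theorem~\ref{t:size}, $x_n\to\ell$, so $x_n$ lies in the leftmost interval $J_0$ for large~$n$. Its orbit avoids $V_\beta$ and gives a path from $J_0$ to the interval containing~$0$. A shortest such path has at most $N-1$ edges, hence $x_{N-1}\in J_0$. By \eqref{e:odd}, $x_{N-1}<t_{i^\od}<x_{k-i^\od}$.
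\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:number}\,(ii)]
If $0\in V_\beta$, then $\Ab=\{0,\ldots,N-1\}$. Assume that $0\notin V_\beta$. Then no point $(-\beta)^nr$, $n\ge0$, lies in~$\Zb$, and \eqref{e:iota} gives
\[
O'_k=(-\beta)^{k-1}[\ell,x_{k-1}]\cong O_{k-1}\qquad(k\ge1).
\]
Let $t_N=t_m$ with $0\le m<N$, and let $\rho=N-m$ be the period.

Suppose first that $m=0$ and $N$ is odd. Then $d_N=0$, so $N$ is active at all $k\ge N$. The index $N-1$ is never active, by~\eqref{e:odd}. By Lemma~\ref{l:markov}, no smaller index is active at $k\ge2N-3$. For these~$k$, Lemma~\ref{l:copy} gives $O_k\cong O'_{k-N}$. Hence $I_k\cong I_{k-N-1}$ for $k\ge2N-2$, which proves the statement.

In all other cases, $t_n\ne\ell$ for odd~$n$, so Lemma~\ref{l:markov} applies to every index. Let $P=\operatorname{lcm}(2,\rho)$, and consider for $k\ge m$ the condition
\begin{equation}\label{e:star}
\mbox{for all integers $i<m$: \ $i$ is not active at $k$, and $i+P$ is not active at $k+P$.}
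\end{equation}
For $i\ge m$, the index $i$ is active at $k$ if and only if $i+P$ is active at $k+P$. (For $i=m=0$, neither holds, as $t_P<0$.) Thus \eqref{e:star} implies that $k$ and $k+P$ are both free, or that $i(k+P)=i(k)+P$ and $s_{k+P}=s_k$. In the first case, $\iota$ translates both $O_k$ and $O_{k+P}$ onto the interval between $t_k$ and~$0$. In the second case, Lemma~\ref{l:copy} applies. Either way, $O_k\cong O_{k+P}$.

If \eqref{e:star} holds for all $k\ge k_0$, where $k_0\ge m$, then $I_k\cong I_{k+P}$ for all $k>k_0$. It remains to find such a $k_0$ with $k_0+P\le3N-4$. By Lemma~\ref{l:markov}, we can take $k_0=(m-1)^\od+N-1$. For $m\ge2$, this gives
\[
k_0+P\le3N-1+(m-1)^\od-2m\le3N-4.
\]
For $m\le1$ and even~$\rho$, it gives $k_0+P\le2N-1\le3N-4$.

Finally, let $m=1$ and let $\rho=N-1\ge3$ be odd. We show that $k_0=N-2$ works. Lemma~\ref{l:markov} covers all $i\le-1$ in~\eqref{e:star}. Suppose that $P$ is active at $k+P$ with $k\ge\rho-1$. By \eqref{e:odd}, we have $t_\rho=t_P>0$ and $t_1=t_{P+1}<x_{\rho-2}$. Then $i(j)=1$ for $1\le j\le\rho-2$, and \eqref{e:rec} gives $F(x_j)=x_{j-2}$ for these~$j$, where
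\[
F(x)=\ell+\beta^2(x-\ell)-\beta d_1=\beta^2x+\beta(a_1-1).
\]
We have $F(t_1)-t_1=(\beta^2-\beta-1)d_1\ge0$. For $x\in[t_1,x_1]$, it follows that $F(x)\in(\ell,0]$, thus $T(x)=-F(x)/\beta$ and $T^2(x)=F(x)$. Therefore, $T^2$ maps $[t_1,x_j)$ into $[t_1,x_{j-2})$ for $1\le j\le\rho-2$. This yields $t_\rho=T^{\rho-1}(t_1)<x_{-1}=0$, a contradiction.
\end{proof}

To construct bases, we use two known results. Write $b_1b_2\cdots\prec c_1c_2\cdots$ if $(-1)^n(b_n-c_n)<0$ at the first position $n$ where the sequences differ. On expansions, this is the order of the real numbers.

\begin{proposition}\label{p:known}
\textup{(a) (Steiner~\cite{S3})} A sequence $a=a_1a_2\cdots$ of non-negative integers is the expansion of $\ell$ for some $\beta>1$ if the following conditions hold:
\begin{itemize}
\item $a\preceq a_ka_{k+1}\cdots$ for all $k\ge2$;
\item $a\prec100111001\cdots$, the fixed point of the morphism $1\mapsto100$, $0\mapsto1$;
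\item for no $k\ge1$ does $a$ belong to one of the sets
\[
\{a_1\cdots a_k,\ a_1\cdots a_{k-1}(a_k-1)0\}^\omega,\qquad\{a_1\cdots a_k0,\ a_1\cdots a_{k-1}(a_k+1)\}^\omega.
\]
\end{itemize}

\textup{(b) (Ito and Sadahiro~\cite{IS})} If the expansion $a$ of $\ell$ is not purely periodic, then a sequence of non-negative integers is an expansion if and only if all its suffixes $b$ satisfy $a\preceq b\prec0a$. In particular, it suffices that $b\succ a$ for all suffixes~$b$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:number}\,(iii)]
Let $(n,u)=(N-2,N-2)$ for even~$N$, and $(n,u)=(N-3,N-1)$ for odd~$N$. For an integer $M\ge3$, consider
\[
a=M\,1^{u-1}\,(M\,1^n)^\omega.
\]
Since $n$ is even, we have $a\prec(M1^n)^\omega$. Moreover, $a$ contains no~$0$ and is not purely periodic. By Proposition~\ref{p:known}, it is the expansion of $\ell$ for some $\beta$, with $\lfloor\beta\rfloor=M$. Its period is $n+1$ and its preperiod is $N-n-1$, thus $\#V_\beta=N$. Put
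\[
S=u+n+1=2N-3,\qquad\theta=1/\beta,\qquad D=t_{u-1}-t_u>0,
\]
and note that $t_S=t_u$, $t_{S-1}=t_{u-1}$.

All $t_k$ are negative. Hence no even index is active, and each odd $i$ is active at~$i$. If $a_{i+1}=1$, then $t_i>-1/\beta\ge x_1$, so $i$ is not active at any $k>i$. The only odd $i\le3N-4$ with $a_{i+1}=M$ is~$S$. The points $\ell$ and $t_S$ have the same first $N-2$ digits, and $T^{N-2}$ maps $[\ell,t_S]$ affinely onto $[t_u,t_{u-1}]$. Thus $t_S<x_{N-2}$ and $d_S=\theta^{N-2}D$. By Lemma~\ref{l:markov}, $S$ is active exactly at $S,\ldots,S+N-2$. We obtain
\[
p_{S+j}=\theta^{N-2-j}D+p_{j-1}\qquad(0\le j\le N-2).
\]
For $0\le k\le S$ and for $k=3N-4$, we have $p_k=-t_k$ if $k$ is even and $p_k=1+t_k$ if $k$ is odd.

Write $\Delta_k=1+Df_k$. For $1\le k\le S$, we have $Df_k=(-1)^k(t_{k-1}-t_k)$, so $f_k=\theta f_{k+1}$ if $k<S$ and $a_k=a_{k+1}$. Use also $t_S=t_u$, $t_0=t_u-d_S$ and $t_1=t_{u+1}+\beta d_S$. With $B=\sum_{j=0}^{n-1}(-\theta)^j$, this gives
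\begin{gather*}
f_0=0,\qquad f_1=B+(1+\theta)\theta^{N-3},\qquad f_k=\theta^{u-k}\quad(2\le k\le u),\\
f_{u+1}=B,\qquad f_k=-\theta^{S-k}\quad(u+2\le k\le S).
\end{gather*}
Next, $f_{S+j}=f_{j-1}+(1+\theta)\theta^{N-2-j}$ for $1\le j\le N-2$, that is,
\begin{gather*}
f_{S+1}=(1+\theta)\theta^{N-3},\qquad f_{S+2}=B+(1+\theta)^2\theta^{N-4},\\
f_{S+j}=\theta^{N-2-j}(1+\theta+\theta^{u-N+3})\quad(3\le j\le N-2).
\end{gather*}
Finally, $\Delta_{3N-4}=p_{3N-4}+D+p_{N-3}$ gives $f_{3N-4}=2$ for even $N$ and $f_{3N-4}=B+\theta$ for odd~$N$.

These are $3N-3$ different polynomials in~$\theta$. For $N=4$, they are $0$, $1+\theta^2$, $1$, $1-\theta$, $-\theta$, $-1$, $\theta+\theta^2$, $2+\theta+\theta^2$, $2$. For $N\ge6$, exactly $f_1,f_{u+1},f_{S+2}$ begin with $1-\theta$, and they differ from each other. Only $B+\theta$ begins with $1+\theta^2$, and the others are visibly distinct. Hence their values are distinct for all but finitely many~$M$.
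\end{proof}

Theorems~\ref{t:size} and~\ref{t:number} give the following bound, which depends only on the size of~$V_\beta$.

\begin{corollary}\label{c:max}
If $\beta\ge\gamma$ and $3\le\#V_\beta<\infty$, then $\max\Delta_{-\beta}<96\,\#V_\beta$.
\end{corollary}

\section{Large and small distances}
We now show that the distances can grow like a power of $k$ and of~$\#V_\beta$. Recall that $\Delta_k$ is the length of the interval~$I_k$, which contains $(-\beta)^kr$.

\begin{theorem}\label{t:large}
Let $0<\alpha<\frac14\log_2(5+2\sqrt5)=0.8109\ldots$. There is $\beta>\gamma$ such that $\Delta_k>k^\alpha$ for infinitely many~$k$. For every sufficiently large~$N$, there is an Yrrap number $\beta>\gamma$ with $\#V_\beta\le N$ and $\max\Delta_{-\beta}>N^\alpha$.
\end{theorem}

The construction makes $s_k$ almost as large as possible in four successive steps, each of which roughly doubles~$k$. Fix an even $q\ge2$. For a word $U$ ending with~$1$, let $U^-$ be obtained by changing the last letter to~$0$. Set $U_1=10^{q-1}10^q1$, $W_0=\varepsilon$ and, for $n\ge1$,
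\[
U_{n+1}=U_n^-\,0\,W_{n-1}\,0^q\,1,\qquad
W_n=\begin{cases}U_nW_{n-1}&\mbox{if }4\nmid n,\\ U_nU_{n-1}U_{n-2}U_{n-3}U_{n-3}&\mbox{if }4\mid n.\end{cases}
\]
All these words have even length. For $R\ge2$, let $a^{(R)}=U_R^-\,0\,W_{R-1}\,0^\omega$. These sequences converge to
\[
a^{(\infty)}=10^{q-1}1\ 0^{q+2}\,W_0\,0^{q+2}\,W_1\,0^{q+2}\,W_2\cdots.
\]

\begin{lemma}\label{l:words}
For $2\le R\le\infty$, the sequence $a=a^{(R)}$ is the expansion of $\ell$ for some $\beta>\gamma$, and $\beta\to\gamma$ as $q\to\infty$, uniformly in~$R$. For $1\le n<R$, the sequence $U_n0^\omega$ is an expansion in this base.
\end{lemma}

\begin{proof}
Every sequence starting with $0$, $11$, $10^q$ or $U_j$, $j<R$, is $\succ a$. In $a$ and in $U_n0^\omega$, every letter $1$ except the first starts one of these words. This follows by induction, since each $W_j$ is a product of words $U_i$, $i\le j$, and is followed by~$0^q$. Hence all proper suffixes of $a$ and all suffixes of $U_n0^\omega$ are $\succ a$. Moreover, $a$ starts with $101$ or $1000$, thus $a\prec1001\cdots$.

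Consider the third condition in Proposition~\ref{p:known}\,(a). For $k=1$, it holds because $a$ starts with $10^{q-1}1000$. For $2\le k\le q+1$, the blocks start with $1$ and have length at most $q+2$, whereas $a$ contains~$0^{q+2}$. For $k\ge q+2$, the blocks start with $10^{q-1}1$, but $a$ has arbitrarily long factors avoiding this word. This is clear for finite~$R$. For $R=\infty$, note that $U_{n+1}$, $n\ge2$, ends with $U_j0^q1$ for some $j\ge n-7$, so all powers of $0^q1$ occur.

Thus Proposition~\ref{p:known} applies. The statements on $\beta$ follow from
\[
\frac{\beta^2-\beta-1}{\beta+1}=t_1=(-\beta)^{1-q}\,t_q\in(0,\beta^{1-q}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Let $i_n=|U_n|$, so that $i_{n+1}=i_n+|W_{n-1}|+q+2$. For $n\ge1$, the number $e_n=i_{n+1}-|W_n|$ equals $q+2$ if $4\nmid n$, and $q+2-e_{n-4}$ if $4\mid n$, with $e_0=i_1$. It is thus bounded, which gives $i_{n+1}=2i_n+O(1)$ and $i_n=O(2^n)$. Define
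\[
k_0=0,\qquad k_n=k_{n-1}+i_n\quad(4\nmid n),\qquad k_n=k_{n-1}+i_n+1\quad(4\mid n).
\]
By simultaneous induction, $k_n\le|W_n|$ and $k_n<i_{n+1}$.

Take $\beta$ from Lemma~\ref{l:words}, and let $1\le n<R$. Write $[v_1\cdots v_m]=\sum_jv_j(-\beta)^{-j}$. Since $a$ starts with $U_n^-\,0\,W_{n-1}\,0^{q+2}\,1$, we have $t_{i_n+1}=-\beta t_{i_n}=\ell+\beta d_{i_n}$ and
\begin{equation}\label{e:close}
0<[W_{n-1}]-t_{i_n+1}<\beta^{-k_{n-1}-q-2}.
\end{equation}
Consider the increasing map
\[
F_n(x)=[U_n]+\beta^{-i_n}x=\ell+\beta^{-i_n}(d_{i_n}+x-\ell).
\]

We show that $[W_n]\le x_{k_n}$, which is true for $n=0$. Assume it for $n-1$. Then $t_{i_n+1}<x_{k_{n-1}}$, so $i_n$ is active at $i_n+j$ for $0\le j\le k_{n-1}+1$. Since $U_n0^\omega$ is an expansion, we have $\ell\le x_{i_n+j}\le[U_n]$. Hence $x_{i_n+j}$ shares its first $i_n-1$ digits with~$\ell$, and $i_n$ is the least active index. Now \eqref{e:rec} reads
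\[
x_{i_n+j}=F_n(x_j)\qquad(0\le j\le k_{n-1}+1).
\]
If $4\nmid n$, then $x_{k_n}=F_n(x_{k_{n-1}})\ge[W_n]$. If $4\mid n$, then $x_{k_{n-4}+1}\ge x_{i_{n-3}}=[U_{n-3}]$, thus
\[
x_{k_n}=F_nF_{n-1}F_{n-2}F_{n-3}(x_{k_{n-4}+1})\ge[W_n].
\]

Set $Y_n=\beta^{k_n}([W_n]-\ell)\le p_{k_n}$ and $\sigma_n=\beta^{k_{n-1}+1}d_{i_n}$. By \eqref{e:close}, we have $\sigma_n\ge Y_{n-1}-\beta^{-q-2}$. The second formula for $F_n$ gives
\[
Y_n=Y_{n-1}+\sigma_n/\beta\quad(4\nmid n),\qquad Y_n\ge\sigma_n+\sigma_{n-1}+\sigma_{n-2}+\sigma_{n-3}\quad(4\mid n).
\]
Let $\delta=2\gamma^{-q-2}<1/3$ and $v=1+(1-\delta)/\beta$. Since $Y_0=-\ell>1/2$, we get inductively $Y_n>1/2$ and $\sigma_n\ge(1-\delta)Y_{n-1}$, hence
\[
Y_n\ge(1-\delta)(1+v+v^2+v^3)\,Y_{n-4}\qquad(4\mid n).
\]
As $q\to\infty$, this factor tends to $1+\gamma+\gamma^2+\gamma^3=5+2\sqrt5$, uniformly in~$R$. Fix $q$ such that it exceeds some $\Lambda>16^\alpha$ for all~$R$. Then
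\[
\Delta_{k_{4m}}\ge\Lambda^m/2,\qquad k_{4m}=O(16^m)\qquad(4m<R).
\]
Taking $R=\infty$ proves the first statement. For $R=4m+1$, we have $\#V_\beta\le i_{R+1}\le C\,16^m$, where $C$ depends only on~$q$. Taking the largest $m$ with $C\,16^m\le N$ proves the second one.
\end{proof}

Small distances come from long runs of zeros in~$a$, but such runs need not produce small distances~\cite{S2}. The recursion tells which runs matter. A \emph{border} of a word is a prefix which is also a suffix.

\begin{theorem}\label{t:small}
Let $\beta\ge\gamma$. Then $\inf\Delta_{-\beta}=0$ if and only if, for every $m\ge1$, there is an even $n$ such that $a_1\cdots a_n$ ends with~$0^m$, has no border of odd length, and $a_{n+1}\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:min}, $k\ge0$ is free if and only if $a_1\cdots a_k0^\omega$ is an expansion, and it is then the expansion of~$x_k$.

Assume the condition, which implies that $a$ is not periodic, and take $m,n$ as stated. Let $0\le j<n$. If $a_{j+1}\cdots a_n$ is not a prefix of~$a$, then $a\prec a_{j+1}\cdots a_n0^\omega$. If it is a prefix, then its length is even, thus $a\preceq a_{j+1}a_{j+2}\cdots\prec a_{j+1}\cdots a_n0^\omega$. By Proposition~\ref{p:known}\,(b), $n$ is free. Hence $x_{n-m}=\cdots=x_n>\ell$ and $0<\Delta_{n-m+1}<(\beta+1)\beta^{-m}$.

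Conversely, let $\inf\Delta_{-\beta}=0$. Then $t_k\ne0$ for all~$k$, and \eqref{e:rec} shows that $|t_k|$ is arbitrarily small for suitable free~$k$. If $k$ is free and $a_{n+1}$ is the first non-zero digit after~$a_k$, then $n$ is free. Moreover, $n$ is even because $(-\beta)^n(x_n-\ell)=-t_n>0$. Thus, for each~$m$, there is a least free even $n$ such that $a_1\cdots a_n$ ends with $0^m$ and $a_{n+1}\ne0$.

Suppose that $a_1\cdots a_n$ has a border of odd length~$k$. Then $T^{n-k}(x_n)$ has the expansion $a_1\cdots a_k0^\omega$, so $k$ is free. As $a_1\ne0$, the words $a_1\cdots a_k$ and $a_1\cdots a_n$ end with the same number of zeros. In particular, $a_{k+1}\cdots a_n\ne0^{n-k}$. The first non-zero digit after $a_k$ now contradicts the minimality of~$n$.
\end{proof}

\section{Conclusions}
The recursion \eqref{e:rec} describes $\Zb$ in every base $\beta\ge\gamma$. Among the Yrrap numbers with $\#V_\beta=N\ge6$, the largest number of distances and the largest number of letters needed are both exactly $3N-3$.

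For the size of the distances, our result is less precise. The supremum of $\max\Delta_{-\beta}$ over all $\beta\ge\gamma$ with $\#V_\beta\le N$ lies between $N^{0.81}$ and $96N$ for large~$N$, and we do not claim that either exponent is optimal. By Theorem~\ref{t:structure}, $\Zb$ is relatively dense if and only if the sequence $(p_k)$ is bounded. We do not know a purely combinatorial form of this condition comparable to Theorem~\ref{t:small}.

\end{document}
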